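\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\divrg}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}

\title{Optimal three sphere inequality for fourth order elliptic operators in the plane and the anisotropic plate equation without the dichotomy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a three sphere inequality for every real fourth order elliptic operator in the plane with $C^{1,1}$ leading coefficients and bounded lower order terms. Nothing is assumed about the characteristic roots. Unique continuation and H\"older stability for the Cauchy problem follow for arbitrary anisotropic plates. The exponent in the inequality is explicit and is attained by plates with smooth coefficients, and unique continuation fails if $C^{1,1}$ is replaced by $C^{1,\alpha}$, $\alpha<1$. For products of two second order operators in higher dimensions we lower the known exponent to within a factor $6/5$ of the optimal threshold, and to the threshold itself for moderate anisotropy.
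\end{abstract}

\section{Introduction}

In the Kirchhoff--Love model the deflection $u$ of a thin plate solves
\begin{equation}\label{plate}
\mathcal Lu:=\sum_{i,j,k,l=1}^2\partial^2_{ij}\bigl(C_{ijkl}(x)\partial^2_{kl}u\bigr)=0 .
\end{equation}
The real tensor $\C=\{C_{ijkl}\}$ is symmetric and strongly convex:
\begin{equation}\label{convex}
C_{ijkl}=C_{klij}=C_{lkij},\qquad \C A\cdot A\ge\gamma|A|^2\quad\text{for symmetric }A,
\end{equation}
where $\gamma>0$. We ask whether a solution is determined by its values on a small disc, and how fast it can vanish at a point.

Morassi, Rosset and Vessella \cite{MRV} proved a three sphere inequality and a stability estimate for the Cauchy problem when $\C\in C^{1,1}$ satisfies their \emph{dichotomy condition}: the discriminant of the principal symbol vanishes everywhere or nowhere. This excludes, for instance, a plate which is isotropic at one point and has simple characteristic roots at another. Applications such as \cite{MRV2} inherit the restriction. As observed in \cite{MRV}, both weak and strong unique continuation were undecided for \eqref{plate} under \eqref{convex} alone. The results on double roots in two variables in \cite{Wat,Zu}, and those on plane elasticity in \cite{NW}, also need additional hypotheses on the characteristics. In three variables, uniqueness can fail for real fourth order elliptic operators with smooth coefficients \cite{Pl}.

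The dichotomy condition serves to write $\mathcal L$, up to third order terms, as a product $L_2L_1$ of second order elliptic operators with $C^{1,1}$ coefficients. Let $\kappa^2$ be the quotient of the maximum and the minimum of the ratio of their symbols at the origin. For such products, in any dimension, the method of Colombini and Koch \cite{CK} and of \cite[Theorem 5.3]{MRV} shows that a nontrivial solution cannot be $O(e^{-|x|^{-\alpha}})$ with $\alpha>\kappa-1$. (The statement in \cite{MRV} uses an upper bound for $\kappa$.) Related results in Gevrey classes are in \cite{Le,KNS}. Strong unique continuation holds for products with $\kappa=1$ \cite{AB,LeB}. For $\kappa>1$, Alinhac \cite{Al} showed that suitable lower order terms destroy it.

Here we remove the dichotomy condition and show that the correct exponent in the plane is
\begin{equation}\label{beta}
\beta(\kappa)=\frac{\pi}{2\arctan(\kappa^{-1/2})}-2 .
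\end{equation}
One has $\beta(\kappa)\le\frac2\pi(\kappa-1)$, and $\beta(\kappa)\sim\frac\pi2\sqrt\kappa$ as $\kappa\to\infty$. The results are the following.

a) Every real fourth order elliptic operator in the plane with $C^{1,1}$ leading coefficients satisfies a three sphere inequality with exponent exactly $\beta(\kappa)$. The constant depends only on the ellipticity and on the bounds for the coefficients. At points where $\kappa=1$ we obtain a doubling inequality.

b) For every $\kappa>1$, equation \eqref{plate} itself, with a suitable smooth tensor, has a nontrivial solution which is $O(e^{-c|x|^{-\beta(\kappa)}})$. With a suitable tensor belonging to $C^{1,\alpha}$ for all $\alpha<1$, it has a nontrivial solution vanishing in a half plane.

c) For products $L_2L_1$ in dimension $n\ge3$, every exponent larger than $\beta(\kappa)$ is admissible if $\kappa\le3$, and every exponent larger than $\frac65\beta(\kappa)$ is admissible if $\kappa>3$. Both thresholds are smaller than $\kappa-1$ whenever $\kappa>1$. No exponent smaller than $\beta(\kappa)$ is admissible. We do not determine the exact threshold when $n\ge3$ and $\kappa>3$.

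The difficulty in a) is that the roots have the form $s\pm\sqrt b$ with $s,b\in C^{1,1}$, so that they are only H\"older continuous. We let the Carleman weight depend on $b$. It contains a regularization of
\[
\frac{|b|^{3/2}}{|b|^{1/2}+|\nabla b|},
\]
a function with bounded gradient whose convexity dominates $|\nabla\sqrt b|$. This allows us to freeze $b$ on small discs of variable radius, where the operator can be factored. The improved exponent comes from replacing the ellipses of \cite{CK,MRV} by the level curves of an explicit solution of $\min\{L_1\phi,L_2\phi\}=0$.

Several ingredients have precedents. Convexifying a weight according to the coefficients is an idea used by Koch and Tataru \cite{KT}. The integrability of derivatives of roots goes back to \cite{CJS}, and the scale $|b|^{1/2}+|\nabla b|$ is in the spirit of the Fefferman--Phong decomposition. The localization uses H\"ormander's slowly varying metrics \cite[Section 1.4]{Ho2}. Homogeneous solutions of Bellman equations are studied in general in \cite{ASS}. Our second counterexample follows the scheme of Pli\'s \cite{Pl} and Miller \cite{Mi}.

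Section \ref{S2} fixes the notation. Section \ref{S3} states the theorems and derives the consequences for the Cauchy problem. The weights are built in Section \ref{S4}, the Carleman estimates are proved in Section \ref{S5}, and the three sphere inequality in Section \ref{S6}. Section \ref{S7} treats higher dimensions and Section \ref{S8} contains the counterexamples.

\section{Notation}\label{S2}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $B_r=B_r(0)$. For the solution $u$ under consideration, and for a real function $\Phi$, we set
\[
h(r)=\|u\|_{L^2(B_r)},\qquad \|v\|_\Phi=\|e^\Phi v\|_{L^2}.
\]
In the plane we consider operators $P=p(x,\partial)=\sum_{j=0}^4a_j(x)\partial_1^{4-j}\partial_2^j$ with real coefficients such that
\begin{equation}\label{hyp}
p(x,\xi)\ge\gamma|\xi|^4\quad(x\in B_1,\ \xi\in\R^2),\qquad \sum_j\|a_j\|_{C^{1,1}(\overline B_1)}\le M,
\end{equation}
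and functions $u\in H^4_{loc}(B_1)\cap L^2(B_1)$ such that
\begin{equation}\label{ineq}
|Pu|\le M\sum_{k=0}^3|\nabla^ku|\quad\text{a.e. in }B_1 .
\end{equation}
These hypotheses are preserved when a disc contained in $B_1$ is rescaled to $B_1$. By elliptic regularity, they cover $H^2$ weak solutions of \eqref{plate}, \eqref{convex} with $\C\in C^{1,1}$. We shall use the standard interior estimate
\begin{equation}\label{interior}
\sum_{k=0}^4r^k\|\nabla^ku\|_{L^2(B_{r/2})}\le Ch(r),\qquad 0<r\le1 .
\end{equation}
A quantity is \emph{universal} if it depends only on $\gamma$ and $M$. In Sections \ref{S4}--\ref{S6}, $c$ and $C$ are positive universal constants, and $f\simeq g$ means $cg\le f\le Cg$.

The roots of $z\mapsto p(x,(z,1))$ are bounded and, by \eqref{hyp}, stay away from the real axis. Hence
\begin{equation}\label{factor}
p(x,\xi)=a_0(x)\,|\xi_1-z_1(x)\xi_2|^2\,|\xi_1-z_2(x)\xi_2|^2,
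\end{equation}
where $z_1,z_2$ lie in a universal compact subset of the upper half plane.

\begin{definition}
For positive definite quadratic forms $p_1,p_2$ on $\R^n$, let $\kappa\ge1$ be given by
\[
\kappa^2=\max_{\xi\ne0}\frac{p_2(\xi)}{p_1(\xi)}\Big/\min_{\xi\ne0}\frac{p_2(\xi)}{p_1(\xi)} .
\]
For a planar operator $P$ we take the two factors in \eqref{factor} at $x=0$. For a product $L_2L_1$ we take the symbols of $L_1,L_2$ at $x=0$. We always write $\beta=\beta(\kappa)$, as in \eqref{beta}, and
\[
E_\beta(t)=\frac{t^\beta-1}{\beta}\quad(\beta>0),\qquad E_0(t)=\log t .
\]
\end{definition}

In the plane, $\beta=0$ exactly when $z_1(0)=z_2(0)$. With $\theta_0=\arctan(\kappa^{-1/2})\in(0,\pi/4]$ we have
\begin{equation}\label{theta0}
(\beta+2)\theta_0=\frac\pi2,\qquad \kappa-1=\frac{2\tan(\beta\theta_0)}{\tan\theta_0}.
\end{equation}
Thus $\kappa-1\ge\frac\pi2\beta$, and $\kappa-1\le C\beta$ for bounded $\kappa$. Also, $\beta\le1$ if and only if $\kappa\le3$.

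\section{Main results and stability for the Cauchy problem}\label{S3}

\begin{theo}[Three sphere inequality]\label{main}
Assume \eqref{hyp} and \eqref{ineq} in $B_1\subset\R^2$. There is $C$, depending only on $\gamma$ and $M$, such that for $0<2r\le R\le1$
\begin{equation}\label{three}
h(R/2)\le e\,h(r)^{\vartheta}h(R)^{1-\vartheta},\qquad \vartheta=\frac1{CE_\beta(R/r)}\in(0,1).
\end{equation}
If $u\not\equiv0$, then $h(r)>0$ and
\begin{equation}\label{doubling}
\log\frac{h(2r)}{h(r)}\le C\Bigl(\frac Rr\Bigr)^{\beta}\Bigl(1+\log\frac{h(R)}{h(R/2)}\Bigr).
\end{equation}
\end{theo}

In particular a nontrivial solution cannot vanish on an open set. For some $A=A(u)$ and all $r\le1/2$, it satisfies $h(r)\ge e^{-Ar^{-\beta}}$ if $\kappa>1$, and $h(r)\ge r^A$ if $\kappa=1$. Neither the exponent nor the H\"older class of the coefficients can be lowered.

\begin{theo}[Optimality]\label{sharp}
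\emph{(a)} Let $\C_0$ be a constant tensor satisfying \eqref{convex}, whose plate operator $\mathcal L_0$ has $\kappa>1$. In some disc centered at $0$ there are a $C^\infty$ symmetric strongly convex tensor $\C$, with $\C-\C_0$ vanishing to infinite order at $0$, and a nontrivial $C^\infty$ solution of \eqref{plate} such that, for some $c,C>0$,
\[
|u(x)|\le Ce^{-c|x|^{-\beta}},\qquad |\mathcal L_0u|\le C|\nabla^2u| .
\]

\emph{(b)} There are a symmetric strongly convex tensor $\C\in\bigcap_{\alpha<1}C^{1,\alpha}(\R^2)$ and a nontrivial solution $u\in C^\infty(\R^2)$ of \eqref{plate} which vanishes for $x_2\ge0$. Moreover $|\Delta^2u-V(x_2)\partial_1^4u|\le C|\nabla^2u|$ for a real function $V\in\bigcap_{\alpha<1}C^{1,\alpha}(\R)$ with $|V|\le1/2$.
\end{theo}

\begin{theo}[Products in higher dimensions]\label{product}
Let $n\ge3$. Let $L_k=\sum g_k^{ij}\partial^2_{ij}$, $k=1,2$, be uniformly elliptic in $B_1\subset\R^n$, with real coefficients in $C^{1,1}(\overline B_1)$, and let $u$ satisfy \eqref{ineq} with $P=L_2L_1$. Assume
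\[
\alpha>\beta\quad\text{if }\kappa\le3,\qquad\qquad \alpha>\tfrac65\beta\quad\text{if }\kappa>3 .
\]
Then the conclusions of Theorem \ref{main} hold with $\alpha$ in place of $\beta$ and with $C$ independent of $u,r,R$. For any pair of constant coefficient operators they fail for every $\alpha\in[0,\beta)$.
\end{theo}

We now deduce the estimate of \cite[Theorem 3.8]{MRV} without the dichotomy condition. Let $\mathcal R=(-1/M_0,1/M_0)\times(-1,1)$. Let $f(0)=f'(0)=0$ and $\|f\|_{C^{1,1}}\le M_0$, and set
\[
\Omega=\{x\in\mathcal R:x_2>f(x_1)\},\qquad \Sigma=\partial\Omega\cap\mathcal R .
\]

\begin{theo}[Stability for the Cauchy problem]
Let $\C$ satisfy \eqref{convex} in $\mathcal R$, with $\|\C\|_{C^{1,1}(\mathcal R)}\le M$. Let $u\in H^2(\Omega)$ be a weak solution of \eqref{plate} such that $\|u\|_{L^2(\Omega)}\le E$ and
\begin{gather*}
\|u\|_{H^{3/2}(\Sigma)}+\|\partial_nu\|_{H^{1/2}(\Sigma)}\le\eta,\\
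\Bigl|\int_\Omega\C\nabla^2u\cdot\nabla^2\varphi\Bigr|\le\eta\|\varphi\|_{H^2(\mathcal R)}\quad\text{for all }\varphi\in H^2_0(\mathcal R).
\end{gather*}
Then $\|u\|_{L^2(\Omega\cap\frac12\mathcal R)}\le C\eta^\delta(E+\eta)^{1-\delta}$, where $C$ and $\delta\in(0,1)$ depend only on $\gamma,M,M_0$.
\end{theo}

The last hypothesis is the weak form of a bound on the Neumann data. It holds when the couple field on $\Sigma$ has $H^{-1/2}$ norm at most $c\eta$.

\begin{proof}
We follow the reduction in \cite[Section 3]{MRV}. By the trace theorem (\cite[Lemma 3.5]{MRV}), $u$ extends to $\tilde u\in H^2(\mathcal R)$ with $\|\tilde u\|_{H^2(\mathcal R\setminus\overline\Omega)}\le C\eta$. Then $\|\mathcal L\tilde u\|_{H^{-2}(\mathcal R)}\le C\eta$, so there is $u_0\in H_0^2(\mathcal R)$ with $\mathcal Lu_0=\mathcal L\tilde u$ and $\|u_0\|_{H^2}\le C\eta$. The function $\tilde u-u_0$ solves \eqref{plate} in $\mathcal R$. Its $L^2$ norm is at most $C(E+\eta)$ on $\mathcal R$, and at most $C\eta$ on a disc in $\mathcal R\setminus\overline\Omega$ which depends only on $M_0$. Apply \eqref{three}, with $r=R/4$, along chains of discs joining this disc to the points of $\frac12\mathcal R$.
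\end{proof}

\begin{cor}[Plane elasticity]
Let $\C\in C^{1,1}$ satisfy \eqref{convex} in a connected open subset of $\R^2$. An $H^1_{loc}$ solution of $\divrg(\C\nabla v)=0$ which vanishes on a nonempty open subset vanishes identically.
\end{cor}

\begin{proof}
For a vector field $v$ put
\begin{equation}\label{S}
\mathcal Sv=\cof(\nabla v)^{sym}=
\begin{pmatrix}\partial_2v_2&-\frac12(\partial_1v_2+\partial_2v_1)\\-\frac12(\partial_1v_2+\partial_2v_1)&\partial_1v_1\end{pmatrix},
\end{equation}
so that $\divrg\divrg\mathcal Sv=0$. In a disc, the stress has an Airy function: $\C\nabla v=\cof\nabla^2u$ with $u\in H^2_{loc}$. Thus $u$ solves \eqref{plate} with the tensor $\cof\circ\,\C^{-1}\circ\cof$. If $v=0$ on a smaller disc, then $u$ is affine there, and hence on the whole disc by Theorem \ref{main}. So $v$ is an infinitesimal rigid motion in the disc, and it must be zero. Connectedness completes the proof.
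\end{proof}

\section{Construction of the weights}\label{S4}

Set
\[
\Lambda_1=\partial_1^2+\kappa\partial_2^2,\qquad \Lambda_2=\kappa\partial_1^2+\partial_2^2,
\]
and let $\Lambda_k(\xi)$ be the corresponding quadratic forms. We diagonalize simultaneously the two factors of $p(0,\xi)$, dilate, and divide by $a_0$. The change of variables and its inverse have universal bounds. In this section and the next we may therefore assume that
\begin{equation}\label{normal}
a_0\equiv1,\qquad p(0,\xi)=\kappa^{-1}\Lambda_1(\xi)\Lambda_2(\xi).
\end{equation}
The roots $z_1(0),z_2(0)$ are then $i\kappa^{\pm1/2}$. Put $s=(z_1+z_2)/2$ and $b=(z_1-z_2)^2/4$, so that
\begin{equation}\label{sb}
p(x,\xi)=\bigl|(\xi_1-s(x)\xi_2)^2-b(x)\xi_2^2\bigr|^2 .
\end{equation}
With $\tilde p(z)=p(x,(z,1))$ we have $z_1^j+z_2^j=\frac1{2\pi i}\oint z^j\tilde p'(z)\tilde p(z)^{-1}dz$, along a universal contour in the upper half plane. Hence
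\[
\|s\|_{C^{1,1}(\overline B_1)}+\|b\|_{C^{1,1}(\overline B_1)}\le C .
\]
For nonreal $z$ we write $\Delta_z=\partial_1^2-2(\re z)\,\partial_1\partial_2+|z|^2\partial_2^2$. For $z=i\kappa^{\pm1/2}$ this gives $\Lambda_1$ and $\kappa^{-1}\Lambda_2$.

The first lemma determines the exponent.

\begin{lem}\label{gauge}
There is a positive function $\sigma\in C^2(\R^2\setminus\{0\})$, homogeneous of degree one, even in each variable and symmetric in $x_1,x_2$, such that $\phi=-\log\sigma$ satisfies
\begin{equation}\label{sub}
\Lambda_k\phi+\beta\Lambda_k(\nabla\phi)\ge0,\qquad k=1,2 .
\end{equation}
It is smooth away from the diagonals, $\sigma\simeq|x|$, and $|\nabla^j\sigma|\le C|x|^{1-j}$ for $j\le2$.
\end{lem}

\begin{proof}
In the sector $|x_2|\le x_1$ write $\zeta=x_1+ix_2/\sqrt\kappa=\varrho e^{i\theta}$, so that $|\theta|\le\theta_0$, and set
\[
\sigma=\varrho\exp\int_0^\theta\tan(\beta t)\,dt .
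\]
The stated bounds hold there, since $\beta\theta_0=\pi/2-2\theta_0$. The function $U=E_\beta(1/\sigma)$ equals $\re E_\beta(1/\zeta)$. Therefore $\Lambda_1U=0$ and, by \eqref{theta0},
\[
\Lambda_2U=(\kappa-\kappa^{-1})\partial_1^2U=(\kappa-\kappa^{-1})(\beta+1)\varrho^{-\beta-2}\cos((\beta+2)\theta)\ge0 .
\]
This is \eqref{sub}, because $\Lambda_kU=e^{\beta\phi}(\Lambda_k\phi+\beta\Lambda_k(\nabla\phi))$. For every $a\ge0$, on the diagonal $\theta=\theta_0$ we have
\begin{equation}\label{diag}
(\partial_1-\partial_2)\re E_a(1/\zeta)=-\varrho^{-a-1}\frac{\cos((a+2)\theta_0)}{\cos\theta_0}.
\end{equation}
This vanishes for $a=\beta$. Thus $\sigma$ has zero normal derivative on the sides of the sector, and its extension by even reflections across the diagonals is $C^2$. The reflections exchange $\Lambda_1$ and $\Lambda_2$, so they preserve \eqref{sub}.
\end{proof}

The second lemma compensates for the collisions of the roots.

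\begin{lem}\label{corrector}
For $0<\varepsilon\le1$ let $d=(|b|^2+\varepsilon^4)^{1/4}$ and $m=|\nabla b|/d$. There is a real function $\psi\in C^{1,1}(B_1)$ such that
\[
|\psi|\le C|x|^{3/2},\qquad|\nabla\psi|\le C|x|^{1/2},\qquad \Delta_z\psi\ge cm-C\quad\text{a.e.},
\]
for all $z$ in any given universal compact subset of the upper half plane. The constants do not depend on $\varepsilon$.
\end{lem}

\begin{proof}
Let $g=d+|\nabla b|$. Since $|d(x)^2-d(y)^2|\le|b(x)-b(y)|$, Taylor's formula gives
\[
g(x)\le C(g(y)+|x-y|).
\]
So $g(x)$ is comparable to the distance in $\R^3$ from $(x,0)$ to the graph of $g$. The regularized distance to this graph \cite[Chapter VI, Theorem 2]{St} provides a smooth function $G$ on $B_1$ with
\[
G\simeq g,\qquad|\nabla G|\le C,\qquad|\nabla^2G|\le C/g .
\]
Regard $b$ as a map into $\R^2$. Let $F(w)=(|w|^2+\varepsilon^4)^{3/4}$ and $\psi_0=F(b)/G$. At $w=b(x)$,
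\[
F=d^3,\qquad|\nabla F|\le\tfrac32d,\qquad \tfrac34d^{-1}I\le\nabla^2F\le\tfrac32d^{-1}I .
\]
Consequently $|\nabla\psi_0|\le Cd$ and, almost everywhere,
\[
\nabla^2\psi_0=\frac1G(Db)^t\,\nabla^2F(b)\,Db+O\Bigl(\frac dg+\frac{d|\nabla b|}{g^2}+\frac{d^3}{g^3}\Bigr).
\]
The remainder is bounded. The first matrix is nonnegative, and its trace is comparable to $|\nabla b|^2/(gd)=m^2/(1+m)$, which lies between $m-1$ and $m$. Hence $\Delta_z\psi_0\ge cm-C$ and $|\nabla^2\psi_0|\le C/d$.

We claim that $|\nabla\psi_0(x)-\nabla\psi_0(y)|\le C|x-y|^{1/2}$. Recall that $d^2$ is Lipschitz. If $|x-y|\le cd(x)^2$, with $c$ small, then $d\simeq d(x)$ on the segment $[x,y]$, and the bound on the Hessian proves the claim. Otherwise $d(x)+d(y)\le C|x-y|^{1/2}$, and the bound on the gradient proves it. Now take $\psi(x)=\psi_0(x)-\psi_0(0)-\nabla\psi_0(0)\cdot x$.
\end{proof}

Let $\tau\ge K\ge1$ be parameters. \emph{Until $K$ is fixed in Section \ref{S6}, the constants $c,C$ are independent of $K$, $\tau$ and $\varepsilon$.} Define $\lambda$ and $W$ on $(0,1]$ by
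\[
-r\lambda'(r)=(\beta+r^{1/4})\lambda(r)+K,\qquad\lambda(1)=\tau,\qquad W(r)=\int_r^1\lambda(t)\frac{dt}t .
\]
Then $\lambda$ is decreasing, $\lambda\ge\tau$, and $r|\lambda'|+r^2|\lambda''|\le C\lambda$. Integrating the equation for $r^\beta\lambda$ gives
\begin{equation}\label{lambda}
\lambda(r)\le e^4r^{-\beta}\bigl(\tau+K\min\{\log(1/r),1/\beta\}\bigr),
\end{equation}
where $1/0=\infty$. Our weight is
\begin{equation}\label{weight}
\Phi=W(\sigma)+KT\psi,\qquad\text{where }T=\lambda(\sigma)/\sigma .
\end{equation}
Note that $T\ge c\tau/|x|$ and $|\nabla^jT|\le CT|x|^{-j}$ for $j\le2$.

\begin{lem}\label{weightlem}
Let $C_0$ be a universal constant. There are a universal $q\ge1$ and $r_0=r_0(K,\gamma,M)\in(0,1/(2q))$ such that, a.e. in $B_{2r_0}$,
\begin{gather}
W(q|x|)\le\Phi(x)\le W(|x|/q),\label{sandwich}\\
|\nabla\Phi|\le CT,\qquad \Delta_z\Phi\ge cK\bigl(|x|^{-2}+T+Tm\bigr),\label{convexity}
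\end{gather}
for every $z$ within distance $C_0|x|^{1/2}$ of one of the points $i\kappa^{\pm1/2}$.
\end{lem}

\begin{proof}
We have $|KT\psi|\le CK|x|^{1/2}\lambda(\sigma)$ and $|\nabla(KT\psi)|\le CK|x|^{1/2}T$. For small $r_0$ this gives $W(2\sigma)\le\Phi\le W(\sigma/2)$ and $|\nabla\Phi|\le CT$. By \eqref{sub}, and since $|\nabla\phi|\ge1/|x|$,
\[
\Lambda_kW(\sigma)=\lambda\Lambda_k\phi-\sigma\lambda'\Lambda_k(\nabla\phi)
\ge(\sigma^{1/4}\lambda+K)\Lambda_k(\nabla\phi)\ge c\bigl(T|x|^{-3/4}+K|x|^{-2}\bigr).
\]
As $|\nabla^2W(\sigma)|\le CT/|x|$, moving from $i\kappa^{\pm1/2}$ to $z$ costs at most $CT|x|^{-1/2}$. Lemma \ref{corrector} gives $\Delta_z(T\psi)\ge cTm-CT|x|^{-1/2}$. Therefore
\[
\Delta_z\Phi\ge c\bigl(T|x|^{-3/4}+K|x|^{-2}+KTm\bigr)-CKT|x|^{-1/2},
\]
and it suffices to take $Kr_0^{1/4}$ small.
\end{proof}

\section{Carleman estimates for fourth order operators in the plane}\label{S5}

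\begin{theo}\label{carleman}
Assume \eqref{hyp} and \eqref{normal}, and let $\Phi$ be given by \eqref{weight}. There are universal $K_0$ and $C$ with the following property. For every $K\ge K_0$ there are $r_0,\tau_0$, depending only on $K,\gamma,M$, such that
\begin{equation}\label{carl}
K\Bigl(\bigl\||x|^{-4}v\bigr\|_\Phi+\sum_{k=0}^3\|\nabla^kv\|_\Phi\Bigr)\le C\|Pv\|_\Phi
\end{equation}
whenever $\tau\ge\tau_0$, $v\in H^4$ has compact support in $B_{r_0}\setminus\{0\}$, and $\varepsilon$ is small enough in terms of $K$, $\tau$ and the support of $v$.
\end{theo}

We begin with a single first order factor.

\begin{lem}\label{first}
Let $\zeta$ be a complex affine function on a disc $D$, with $|\zeta|+|\nabla\zeta|\le C$ and $|\operatorname{Im}\zeta|\ge c$, and let $Z=\partial_1-\zeta\partial_2$. Let $T\ge1$ and $H\ge KT$ be numbers. Suppose that $\Phi\in C^{1,1}(D)$ satisfies $|\nabla\Phi|\le CT$ and $\Delta_{\zeta(x)}\Phi(x)\ge cH$ a.e. If $K$ exceeds a universal constant, then for $w\in C_0^\infty(D)$
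\begin{align}
H^{1/2}\|w\|_\Phi&\le C\|Zw\|_\Phi,\label{f1}\\
\|\nabla w\|_\Phi&\le C(\|Zw\|_\Phi+T\|w\|_\Phi).\label{f2}
\end{align}
\end{lem}

\begin{proof}
Let $f=e^\Phi w$ and $\mathcal A=Z-(Z\Phi)$, so that $\mathcal Af=e^\Phi Zw$. The formal adjoint of $Z$ is $-\overline Z$ plus a bounded constant, and $[Z,\overline Z]$ is a bounded multiple of $\partial_2$. Thus, in unweighted norms, $\|Z^*f\|^2\le\|Zf\|^2+C\|\nabla f\|\|f\|$. Since $|\nabla f|\le C(|Zf|+|\overline Zf|)$, we get
\[
\|\nabla f\|\le C(\|Zf\|+\|f\|)\le C(\|\mathcal Af\|+T\|f\|),
\]
which implies \eqref{f2}. Next,
\[
[\mathcal A^*,\mathcal A]=[Z,\overline Z]+2\re(\overline ZZ\Phi)=[Z,\overline Z]+2\Delta_\zeta\Phi+O(T).
\]
Hence
\[
\|\mathcal Af\|^2\ge\|\mathcal Af\|^2-\|\mathcal A^*f\|^2\ge(cH-CT)\|f\|^2-C\|\mathcal Af\|\|f\|,
\]
and \eqref{f1} follows for large $K$.
\end{proof}

The radius $\ell(x)$ of the disc on which $b$ can be frozen is defined by
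\[
\delta=|b|^{1/2}+\Bigl(\frac{|\nabla b|}T\Bigr)^{1/3}+T^{-1/2},\qquad \Gamma=|\nabla b|+\delta,\qquad
\frac1{\ell^2}=\frac1{|x|^2}+\frac{T\Gamma}\delta .
\]

\begin{lem}\label{scale}
In $B_{2r_0}\setminus\{0\}$ we have
\begin{gather}
T\le\ell^{-2}\le|x|^{-2}+CT^{3/2},\label{l1}\\
T(\ell|\nabla b|+\ell^2)\le\frac{2|b|^{1/2}}\ell+\frac8{T\ell^2}.\label{l2}
\end{gather}
There is a universal $\eta_0\in(0,1/2)$ such that, for $y\in B_{r_0}\setminus\{0\}$, both $T/T(y)$ and $\ell/\ell(y)$ lie in $[1/2,2]$ on the disc $D_y=B_{\eta_0\ell(y)}(y)$.
\end{lem}

\begin{proof}
Inequality \eqref{l1} follows from $1\le\Gamma/\delta\le1+CT^{1/2}$. Since $T\delta^2\ge1$ and $T\delta^3\ge|\nabla b|$, we have $\Gamma\le2T\delta^3$. Therefore
\[
\ell\le T^{-1/2}\le\delta,\qquad \ell^2\Gamma^2\le\delta\Gamma/T\le2\delta^4 .
\]
The left side of \eqref{l2} is at most $T\ell\Gamma\le\delta/\ell$. If $\delta>2|b|^{1/2}$, then one of the other two terms defining $\delta$ is at least $\delta/4$. In that case $T\delta^3\le64\Gamma$, so $\ell^{-2}\ge T^2\delta^2/64$, that is, $\delta\le8/(T\ell)$. This proves \eqref{l2}.

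Let $x\in D_y$. Then $|x-y|\le\eta_0|y|$, so $T(x)/T(y)=1+O(\eta_0)$. With the right sides evaluated at $y$,
\[
|b(x)-b(y)|\le C\eta_0\ell\Gamma\le C\eta_0\delta^2,\qquad
|\nabla b(x)-\nabla b(y)|\le C\eta_0\delta\le C\eta_0T\delta^3 .
\]
So $\delta(x)/\delta(y)$, $\Gamma(x)/\Gamma(y)$ and $\ell(x)/\ell(y)$ are all $1+O(\eta_0^{1/3})$.
\end{proof}

Put $H=K\ell^{-2}$. By \eqref{l1} and $T\ge c\tau/|x|$, we can choose $\tau_0\ge K$ so that
\begin{equation}\label{HT}
KT\le H\le T^2\qquad\text{for }\tau\ge\tau_0 .
\end{equation}
Let $P^{(j)}=(\partial_{\xi_j}p)(x,\partial)$ and
\[
\mathcal N(v)=\sum_{k=0}^2H^{2-k/2}|\nabla^kv|+H^{1/2}\sum_{j=1}^2|P^{(j)}v|+K|\nabla^3v| .
\]

\begin{lem}\label{local}
Let $K$ exceed a universal constant, let $\tau\ge\tau_0$ and $y\in B_{r_0}\setminus\{0\}$, and assume $\varepsilon\le T^{-1/2}$ on $D_y$. Then $\|\mathcal N(v)\|_\Phi\le C\|Pv\|_\Phi$ for all $v\in C_0^\infty(D_y)$.
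\end{lem}

\begin{proof}
Choose $\mu$ with $\mu^2=b(y)$ and set
\[
\zeta_{1,2}(x)=s(y)+\nabla s(y)\cdot(x-y)\pm\mu,\qquad\zeta_3=\overline\zeta_1,\qquad\zeta_4=\overline\zeta_2,
\]
and $Z_j=\partial_1-\zeta_j\partial_2$. The number $\mu$ is within $|b(y)-b(0)|^{1/2}$ of a square root of $b(0)$. So on $D_y$ each of $\zeta_1,\zeta_2$ is within $C_0|x|^{1/2}$ of one of the points $i\kappa^{\pm1/2}$, with $C_0$ universal. This is the constant we use in Lemma \ref{weightlem}. Moreover $d\le|b|^{1/2}+\varepsilon\le\delta$, so that $m\ge|\nabla b|/\delta$. By \eqref{convexity}, $\Delta_{\zeta_j}\Phi\ge cH$ on $D_y$ for all $j$.

In the rest of the proof $T,\ell,H$ denote their values at $y$. By Lemma \ref{scale}, Lemma \ref{first} applies to each $Z_j$. Let $\widetilde P=\tilde p(x,\partial)$, where $\tilde p(x,\xi)=\prod_j(\xi_1-\zeta_j(x)\xi_2)$, and put
\[
n_k=\|\nabla^kv\|_\Phi,\qquad F=\|\widetilde Pv\|_\Phi+n_3 .
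\]
By \eqref{f1}, $n_k\le Cn_{k+1}$. A composition of $k$ of the $Z_j$, in any order, has as principal symbol the product of their symbols, and its lower order coefficients are bounded. In particular $\|Z_iZ_jZ_kZ_lv\|_\Phi\le CF$ for distinct indices. Repeated use of \eqref{f1} gives, for distinct $i,j,k$,
\begin{equation}\label{chain}
H^2n_0+H^{3/2}\|Z_iv\|_\Phi+H\|Z_iZ_jv\|_\Phi+H^{1/2}\|Z_iZ_jZ_kv\|_\Phi\le CF .
\end{equation}
Each of the pairs $\{Z_1,Z_3\}$ and $\{Z_2,Z_4\}$ spans $\partial_1,\partial_2$ with bounded coefficients. Also, $\partial_{\xi_j}\tilde p$ is a bounded combination of products of three distinct factors. Hence \eqref{chain} yields, term after term,
\begin{equation}\label{low}
H^2n_0+H^{3/2}n_1+Hn_2+H^{1/2}\sum_j\|\widetilde P^{(j)}v\|_\Phi\le CF .
\end{equation}

We estimate $n_3$ in two ways. By Lagrange interpolation, any cubic form $Q$ can be written as
\[
Q(\xi)=\sum_{j=1}^4Q(\zeta_j,1)\prod_{i\ne j}\frac{\xi_1-\zeta_i\xi_2}{\zeta_j-\zeta_i}\qquad\text{if }\mu\ne0,
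\]
and $\prod_{i\ne j}|\zeta_j-\zeta_i|\ge c|\mu|$. So \eqref{chain} and \eqref{low} give $|\mu|H^{1/2}n_3\le CF$. On the other hand, applying \eqref{f2} with $Z=Z_j$ to $\nabla^{j-1}Z_{j+1}\cdots Z_kv$, for $j=k,\dots,1$, we find
\[
n_k\le C\bigl(\|Z_1\cdots Z_kv\|_\Phi+Tn_{k-1}\bigr),\qquad k=3,4 .
\]
Thus $n_3\le C(H^{-1/2}+T/H)F\le CTF/H$ and $n_4\le C(F+Tn_3)$. Let
\[
A=H/T+|\mu|H^{1/2}.
\]
By \eqref{HT}, $K\le A\le CT$. We have proved that
\begin{equation}\label{high}
n_3\le CF/A,\qquad n_4\le CTF/A .
\end{equation}

By \eqref{sb}, the coefficients of $P-\widetilde P$ are bounded on $D_y$ by $C\omega$, where $\omega=\ell|\nabla b(y)|+\ell^2$. By \eqref{l2}, $T\omega\le8K^{-1/2}A$. Therefore
\[
F\le\|Pv\|_\Phi+C\omega n_4+n_3\le\|Pv\|_\Phi+CK^{-1/2}F,
\]
and $F\le2\|Pv\|_\Phi$ for large $K$. Finally,
\[
H^{1/2}\|(P^{(j)}-\widetilde P^{(j)})v\|_\Phi+Kn_3\le CT\omega n_3+Kn_3\le CAn_3\le CF .
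\]
Together with \eqref{low}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleman}]
By density we may take $v$ smooth. By Vitali's lemma there are finitely many points $y_i\in\operatorname{supp}v$ such that the concentric discs $\frac1{10}D_{y_i}$ are disjoint and the discs $\frac12D_{y_i}$ cover $\operatorname{supp}v$. The discs $D_{y_i}$ which contain a given point have comparable radii by Lemma \ref{scale}, so their number is bounded. Hence there are $\chi_i\in C_0^\infty(D_{y_i})$ such that $\sum\chi_i=1$ near $\operatorname{supp}v$ and $|\nabla^k\chi_i|\le C\ell^{-k}$ for $k\le4$. Leibniz' formula gives
\[
|[P,\chi_i]v|\le C\Bigl(\ell^{-1}\sum_j|P^{(j)}v|+\sum_{k=0}^2\ell^{k-4}|\nabla^kv|\Bigr)\le CK^{-1/2}\mathcal N(v).
\]
If $\varepsilon$ is small, Lemma \ref{local} applies on every $D_{y_i}$. By bounded overlap,
\[
\|\mathcal N(v)\|_\Phi^2\le C\sum_i\|\mathcal N(\chi_iv)\|_\Phi^2\le C\sum_i\|P(\chi_iv)\|_\Phi^2
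\le C\|Pv\|_\Phi^2+\frac CK\|\mathcal N(v)\|_\Phi^2 .
\]
We absorb the last term. Since $H\ge K|x|^{-2}\ge K$, we obtain \eqref{carl}.
\end{proof}

When $\beta$ is zero or very small, the term containing $K$ in \eqref{lambda} causes a logarithmic loss. We shall remove it by the classical estimate with half-integer powers, compare \cite{LeB}.

\begin{prop}\label{power}
Assume \eqref{hyp} and \eqref{normal}. There is a universal $c_1\in(0,1)$ with the following property. Let $\nu\in\{\frac32,\frac52,\dots\}$, $(\beta^2+\rho)\nu^2\le c_1$ and $\Phi=-\nu\log|x|$. Then
\begin{equation}\label{useful}
c\bigl\||x|^{-4}v\bigr\|_\Phi+M\sum_{k=0}^3\|\nabla^kv\|_\Phi\le\|Pv\|_\Phi
\end{equation}
for every $v\in H^4$ with compact support in $B_\rho\setminus\{0\}$.
\end{prop}

\begin{proof}
Write $x=e^t(\cos\theta,\sin\theta)$ and $v=e^{(\nu+1)t}f$. Then $|x|^2\Delta$ acts on $f$ as the Fourier multiplier $(i\xi+\nu+1)^2-j^2$, where $(\xi,j)\in\R\times\mathbb Z$. Since $\nu$ is a half-integer, its modulus is at least $c(|\xi|+|j|+\nu)^2/\nu$. By Plancherel's theorem,
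\[
\sum_{k=0}^2\nu^{1-k}\bigl\||x|^{k-2}\nabla^kv\bigr\|_\Phi\le C\|\Delta v\|_\Phi .
\]
Apply this to $\Delta v$, and then to $\nabla^kv$, $k\le2$, with $\nu+2-k$ in place of $\nu$. The result is
\[
\sum_{k=0}^4\nu^{2-k}\bigl\||x|^{k-4}\nabla^kv\bigr\|_\Phi\le C\|\Delta^2v\|_\Phi .
\]
By \eqref{normal}, $p(0,\xi)=|\xi|^4+\kappa^{-1}(\kappa-1)^2\xi_1^2\xi_2^2$. Hence $|Pv-\Delta^2v|\le C(\beta^2+\rho)|\nabla^4v|$, and for small $c_1$ we may replace $\Delta^2$ by $P$. Finally, $\nu^{2-k}|x|^{k-4}\ge1/(\nu\rho)\ge1/c_1$ for $k\le3$.
\end{proof}

\section{Three sphere inequality}\label{S6}

The next lemma is the usual cutoff argument. It holds in any dimension, for any fourth order operator with bounded coefficients for which \eqref{interior} is valid. We put
\[
Q=8q^2,\qquad N(t)=\log\frac{h(t)}{h(t/Q)} .
\]

\begin{lem}\label{cutoff}
Let $\rho\le1/q$, let $\lambda$ be positive and nonincreasing on $(0,1]$, and let $W(r)=\int_r^1\lambda(t)\,dt/t$. Suppose that every $v\in H^4$ with compact support in $B_\rho\setminus\{0\}$ satisfies \eqref{useful} for some $\Phi$ obeying \eqref{sandwich}. There is a universal $C_1\ge1$ such that, if $u$ satisfies \eqref{ineq}, $h(\rho/Q)>0$ and $\lambda(1)\ge C_1(1+N(\rho))$, then $h>0$ on $(0,1]$ and
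\[
N(t)\le C\lambda\bigl(t/(4qQ)\bigr),\qquad0<t\le\rho/4 .
\]
\end{lem}

\begin{proof}
Let $r\le\rho/Q$. Take a cutoff function $\chi$ equal to $1$ for $r/2\le|x|\le\rho/4$ and supported in $r/4\le|x|\le\rho/2$, with $|\nabla^k\chi|\le C|x|^{-k}$. Then $|P(\chi u)|$ is bounded by $M\sum_{k\le3}|\nabla^k(\chi u)|$ plus an error. The error is supported in the two transition annuli, where it is at most $C\sum_{k\le3}|x|^{k-4}|\nabla^ku|$. By \eqref{useful}, \eqref{sandwich} and \eqref{interior},
\begin{equation}\label{XY}
t^{-4}e^{W(qt)}h(t)\le X+Y,\qquad r\le t\le\rho/4,
\end{equation}
where
\[
X=Cr^{-4}e^{W(r/(4q))}h(r),\qquad Y=C\rho^{-4}e^{W(\rho/(4q))}h(\rho).
\]
The contribution of $B_{r/2}$ to $h(t)$ has been included in $X$. For $t=\rho/Q$ we have $W(qt)-W(\rho/(4q))\ge\lambda(1)\log2$. So, if $C_1$ is large, the left side of \eqref{XY} is at least $2Y$ for this $t$. Thus $X\ge Y>0$, and $h(r)>0$. Given any $t\le\rho/4$, we now use \eqref{XY} with $r=t/Q$, bound its right side by $2X$, and take logarithms.
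\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first work under the normalization \eqref{normal}, and assume $h(r_0/Q)>0$. Fix a universal $K$ so large that \eqref{carl} implies \eqref{useful}. Then $r_0$ and $\tau_0$ are universal. Let $\tau=C_2(1+N(r_0))$, where $C_2\ge C_1+\tau_0+4/r_0$ will be chosen below. Lemma \ref{cutoff} and \eqref{lambda} give
\begin{equation}\label{almost}
N(t)\le Ct^{-\beta}\bigl(\tau+\min\{\log(1/t),1/\beta\}\bigr),\qquad t\le r_0/4,
\end{equation}
with $C$ independent of $C_2$. We claim that
\begin{equation}\label{claim}
N(t)\le Ct^{-\beta}(1+N(r_0)),\qquad t\le r_0/4 .
\end{equation}

Let $c_2\in(0,1)$ be a universal constant, also to be chosen. If $\beta\tau\ge c_2$, then \eqref{claim} follows at once from \eqref{almost}. Suppose that $\beta\tau<c_2$, and put $\rho=\tau^{-3}\le r_0/4$. For $\rho/4\le t\le r_0/4$ we have $t^{-\beta}\le(4\tau^3)^{1/\tau}\le C$ and $\log(1/t)\le C\tau$. So $N(t)\le C\tau$ in this range. In particular there is a half-integer $\nu$ with $C_1(1+N(\rho))\le\nu\le C\tau$, and
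\[
(\beta^2+\rho)\nu^2\le C(c_2^2+1/C_2),
\]
with $C$ independent of $c_2$ and $C_2$. We choose these two constants so that the right side is at most $c_1$. Proposition \ref{power} and Lemma \ref{cutoff}, with $\lambda\equiv\nu$, then give $N(t)\le C\tau$ for $t\le\rho/4$ as well. This proves \eqref{claim}.

We return to the original variables. The discs become ellipses of universally bounded eccentricity. Adding a bounded number of the inequalities \eqref{claim}, we find a universal $c_3\in(0,1/8)$ such that, if $h(c_3)>0$, then $h>0$ on $(0,1]$ and
\begin{equation}\label{small}
\log\frac{h(2r)}{h(r)}\le Cr^{-\beta}\Bigl(1+\log\frac{h(1)}{h(c_3)}\Bigr),\qquad0<r\le c_3 .
\end{equation}
Since $\beta\le C$, the choice $r=c_3/2$ gives
\begin{equation}\label{fixed}
h(c_3)\le Ch(c_3/2)^{c}h(1)^{1-c},
\end{equation}
which is trivially true if $h(c_3)=0$. The constants are universal, so \eqref{fixed} holds, after rescaling, in every disc contained in $B_1$. Iterating it along chains of discs, we see that $u\equiv0$ if $u$ vanishes on an open set, and that $h(1/2)\le Ch(c_3)^ch(1)^{1-c}$. Hence, for $u\not\equiv0$,
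\[
\log\frac{h(1)}{h(c_3)}\le C\Bigl(1+\log\frac{h(1)}{h(1/2)}\Bigr).
\]
For $R=1$, this proves \eqref{doubling} directly when $c_3\le r\le1/2$, and through \eqref{small} when $r\le c_3$. Rescaling gives the general case. Finally, summing \eqref{doubling} over the radii $2^{-j}R\in(r/2,R/2]$ gives
\[
\log\frac{h(R)}{h(r)}\le CE_\beta(R/r)\Bigl(1+\log\frac{h(R)}{h(R/2)}\Bigr),
\]
which is \eqref{three}.
\end{proof}

\section{Products of two second order operators in higher dimensions}\label{S7}

In this section the constants may depend on $n$, $\alpha$, $M$, the matrices $g_k(0)$, and the ellipticity and $C^{1,1}$ bounds of $L_1,L_2$. Let $\beta^*=\beta$ if $\kappa\le3$, and $\beta^*=\frac65\beta$ otherwise. We first lift the planar weight to $\R^n\times\R^n$.

\begin{lem}\label{lift}
Let $\phi(y,z)=-\log\sigma(|y|,\sqrt\kappa|z|)$, with $\sigma$ as in Lemma \ref{gauge}, and let $\nu=\nabla\phi/|\nabla\phi|$. For every unit vector $e\perp\nu$,
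\[
\nabla^2\phi(\nu,\nu)+\nabla^2\phi(e,e)\ge-\beta^*|\nabla\phi|^2\qquad\text{in }\R^{2n}\setminus\{0\}.
\]
\end{lem}

\begin{proof}
The function $\phi$ is $C^2$, because $\sigma$ is smooth and even near the axes. By continuity we may assume $y\ne0$ and $z\ne0$. With $(|y|,|z|)=\varrho(\cos\theta,\sin\theta)$, write
\[
\phi=-\log\varrho-\int_0^\theta\tan\omega(t)\,dt,
\]
where $\omega\in C^1[0,\pi/2]$, $|\omega|<\pi/2$ and $\omega(0)=\omega(\pi/2)=0$. By homogeneity we take $\varrho=1$. In the polar frame of the plane spanned by $(y,0)$ and $(0,z)$, the gradient and the Hessian are
\[
-(1,\tan\omega),\qquad
\begin{pmatrix}1&\tan\omega\\\tan\omega&-1-\omega'/\cos^2\omega\end{pmatrix}.
\]
Thus \eqref{sub} with $k=1$ says that $\omega'\le\beta$. Also $\nabla^2\phi(\nu,\nu)=1-\omega'\tan^2\omega$. The full Hessian is block diagonal. On the directions tangent to the spheres in $z$ and in $y$, its eigenvalues are $-1-\tan\omega\cot\theta$ and $-1+\tan\omega\tan\theta$ respectively. Hence $-|\nabla\phi|^{-2}(\nabla^2\phi(\nu,\nu)+\nabla^2\phi(e,e))$ is a convex combination of
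\[
\omega',\qquad\omega'\sin^2\omega+\sin\omega\cos\omega\cot\theta,\qquad\omega'\sin^2\omega-\sin\omega\cos\omega\tan\theta .
\]
Replacing $\omega(\theta)$ by $-\omega(\pi/2-\theta)$ exchanges the last two expressions, so it suffices to bound the second. It is at most $\beta$ if $\omega\le0$.

Let $\omega>0$, and note that $\omega\le\beta\theta$. If $\beta\le1$, then $\tan\omega\le\tan(\beta\theta)\le\beta\tan\theta$, and the expression is again at most $\beta$. In general $\cot\theta\le1/\theta\le\beta/\omega$, and it is at most $\beta$ times
\[
\sin^2\omega+\frac{\sin2\omega}{2\omega}\le1+\frac t{12}-\frac{t^2}{80}+\frac{t^3}{2016},\qquad t=4\omega^2<10 .
\]
Here we have truncated an alternating Taylor series. The maximum of the cubic on $[0,10]$ is less than $1.17$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
\emph{Step 1: doubling the dimension.} The device resembles the Halmos dilation of a contraction. After a linear change of variables and multiplication by constants, the symbols at $0$ are diagonal and their ratio lies in $[1/\kappa,\kappa]$. So there are real $c_i,d_i$ with
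\[
g_1^{ii}(0)=c_i^2+\kappa d_i^2,\qquad g_2^{ii}(0)=\kappa c_i^2+d_i^2 .
\]
Define $\Pi:\R^{2n}\to\R^n$ by $\Pi(y,z)_i=c_iy_i+d_iz_i$. The fields $X_i=(c_i\partial_{y_i}+d_i\partial_{z_i})/(c_i^2+d_i^2)$ satisfy $X_i(u\circ\Pi)=(\partial_iu)\circ\Pi$. Put $\Lambda_1=\Delta_y+\kappa\Delta_z$, $\Lambda_2=\kappa\Delta_y+\Delta_z$, where $\Delta_y,\Delta_z$ now denote the Laplacians in $y$ and $z$, and
\[
\widetilde L_k=\Lambda_k+\sum_{i,j}\bigl(g_k^{ij}\circ\Pi-g_k^{ij}(0)\bigr)X_iX_j .
\]
These operators are elliptic near $0$, and $\widetilde L_k(u\circ\Pi)=(L_ku)\circ\Pi$. Thus $u\circ\Pi$ satisfies an inequality \eqref{ineq} for $\widetilde L_2\widetilde L_1$ near $0$. For small $r$,
\begin{equation}\label{norms}
cr^{n/2}h(cr)\le\|u\circ\Pi\|_{L^2(B_r)}\le Cr^{n/2}h(Cr).
\end{equation}

\emph{Step 2: the Carleman estimate.} We use H\"ormander's theorem \cite[Theorem 8.3.1]{Ho1} in the following form. Let $\varphi$ be smooth on the closure of a bounded open set $\mathcal O$, with $\nabla\varphi\ne0$. Assume there that $\nabla^2\varphi(\nu,\nu)+\nabla^2\varphi(e,e)>0$ for $\nu=\nabla\varphi/|\nabla\varphi|$ and all unit vectors $e\perp\nu$. Then, for large $\tau$,
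\[
\sum_{k=0}^2\tau^{3/2-k}\|\nabla^kv\|_{\tau\varphi}\le C\|Lv\|_{\tau\varphi},\qquad v\in C_0^\infty(\mathcal O),
\]
uniformly for real second order operators $L$ whose coefficients are close in $C^1$ to those of $\Delta$.

Let $\tilde\sigma(x)=\sigma(|y|,|z|)$, where $x=(y,z)$, and $\varphi=E_\alpha(1/\tilde\sigma)$. Since $\alpha>\beta^*$, Lemma \ref{lift} shows that $\varphi$ satisfies the hypothesis on $\{1/2\le|x|\le2\}$, in the coordinates in which $\Lambda_1=\Delta$. By symmetry the same is true for $\Lambda_2$. The inequalities are strict, so we may replace $\tilde\sigma$ by a smooth homogeneous function close to it in $C^2$ on the unit sphere.

Put $\Phi=\tau\varphi$ and $\lambda=\tau|x|^{-\alpha}$. We rescale the estimate to small dyadic annuli and sum by means of a dyadic partition of unity. The commutators are bounded by $C(|x|^{-1}|\nabla v|+|x|^{-2}|v|)$ and are absorbed for large $\tau$. For each fixed weight $w=\lambda^a|x|^{a'}$ we obtain
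\[
\sum_{k=0}^2\bigl\|w\lambda^{3/2-k}|x|^{k-2}\nabla^kv\bigr\|_\Phi\le C\|w\widetilde L_jv\|_\Phi,\qquad j=1,2,
\]
for $v\in H^2$ with compact support in a small punctured ball. We use this three times: for $\widetilde L_1v$ with $j=2$ and $w=1$; for $v$ with $j=1$ and $w=\lambda^{3/2}|x|^{-2}$; and for $\nabla v$ with $j=1$ and $w=\lambda^{1/2}|x|^{-1}$. Since $|[\widetilde L_1,\nabla]v|\le C|\nabla^2v|$, it follows that
\[
\sum_{k=0}^3\bigl\|\lambda^{3-k}|x|^{k-4}\nabla^kv\bigr\|_\Phi\le C\|\widetilde L_2\widetilde L_1v\|_\Phi .
\]
In a smaller ball this implies \eqref{useful}.

\emph{Step 3: conclusion.} Lemma \ref{cutoff}, with $\lambda(r)=\tau r^{-\alpha}$, gives \eqref{claim} for $u\circ\Pi$, with exponent $\alpha$. By \eqref{norms}, $u$ satisfies \eqref{small} with exponent $\alpha$. An inequality of the form \eqref{fixed}, uniform over all balls in $B_1$, holds for these products by \cite[Theorem 5.3]{MRV} and \eqref{interior}. The proof ends as in Section \ref{S6}.

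For the last assertion, diagonalize $L_1$ and $L_2$ simultaneously, and let $x'$ consist of two coordinates for which the ratio of the symbols is smallest and largest. On functions of $x'$, after scaling, $L_2L_1$ is a multiple of $\partial_1^4+(\kappa+\kappa^{-1})\partial_1^2\partial_2^2+\partial_2^4$, which is a plate operator. Theorem \ref{sharp}(a) and a dilation give a nontrivial solution of \eqref{ineq} with $|u|\le Ce^{-c|x'|^{-\beta}}\le Ce^{-c|x|^{-\beta}}$. This excludes every $\alpha<\beta$.
\end{proof}

\section{Counterexamples for the plate equation}\label{S8}

Both examples are obtained by gluing exact solutions. Let $\C_0\nabla^2u_j=\mathcal Sv_j$ on the support of a cutoff function $\chi_j$, with $\mathcal S$ as in \eqref{S}. Put
\[
u=\sum\chi_ju_j,\qquad v=\sum\chi_jv_j,\qquad A=\nabla^2u,\qquad J=\mathcal Sv-\C_0A .
\]
The symmetric matrix $J$ is supported in the transition regions of the $\chi_j$. If $A\ne0$ in those regions, define
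\begin{equation}\label{E}
\mathbb E=\frac{J\otimes A+A\otimes J}{|A|^2}-\frac{(J\cdot A)\,A\otimes A}{|A|^4}
\end{equation}
there, and $\mathbb E=0$ elsewhere. This tensor has the symmetries in \eqref{convex}, and $\mathbb EA=J$. So $\C=\C_0+\mathbb E$ satisfies $\C\nabla^2u=\mathcal Sv$, and $u$ solves \eqref{plate}. Moreover
\begin{equation}\label{res}
\divrg\divrg(\C_0\nabla^2u)=-\divrg\divrg J .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Linear changes of variables preserve the class of plate equations, so we may assume that $\mathcal L_0$ is a multiple of the planar operator $\Lambda_1\Lambda_2$. Let
\[
\zeta_0=x_1+ix_2/\sqrt\kappa,\qquad\zeta_1=x_2+ix_1/\sqrt\kappa,\qquad\zeta_2=-\zeta_0,\qquad\zeta_3=-\zeta_1 .
\]
The sets $S_j=\{|\arg\zeta_j|\le\theta_0\}$ are the four sectors bounded by the diagonals. With principal branches, define
\[
f(\zeta)=\exp(-\zeta^{-\beta}-\zeta^{-\beta/2}),\qquad u_j=\re f(\zeta_j).
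\]
For $\xi=\nabla\zeta_j$ and $\Xi=\C_0(\xi\otimes\xi)$ we have $\sum\Xi_{kl}\xi_k\xi_l=0$. It follows that $\C_0\nabla^2u_j=\mathcal Sv_j$, where
\[
v_j=\re\bigl(f'(\zeta_j)\,(\Xi_{22}/\xi_1,\ \Xi_{11}/\xi_2)\bigr).
\]
The real and imaginary parts of $\xi\otimes\xi$ are linearly independent. Hence, for small $r=|x|$,
\[
|\nabla^2u_j|\ge c|f''(\zeta_j)|\ge c|f(\zeta_j)| .
\]

Let $\chi_j=1$ where the angular distance from $S_j$ is at most $r^{\beta/3}$, and $\chi_j=0$ where it is at least $2r^{\beta/3}$. We choose $\chi_j$ so that each of its derivatives is bounded by a power of $1/r$. Since $\beta\theta_0<\pi/2$, we have $|f(\zeta_j)|\le e^{-cr^{-\beta}}$ on $\operatorname{supp}\chi_j$ for small $r$. Thus $u$ and $v$ are smooth near $0$, and $u$ is nontrivial and has the required decay.

By symmetry it suffices to examine the transition region where the polar angle is $\pi/4-t$, with $r^{\beta/3}\le t\le2r^{\beta/3}$. There $u=u_0+\chi_1u_1$. For $a>0$ write
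\[
\re(\zeta_1^{-a}-\zeta_0^{-a})=r^{-a}D_a(t).
\]
The function $D_a$ is smooth and odd near $0$. By \eqref{diag}, $D_a'(0)$ is a positive multiple of $\cos((a+2)\theta_0)$. So $D_\beta(t)=O(t^3)$ and $D_{\beta/2}(t)\ge ct$ for small $t>0$. In the transition region this gives
\[
|f(\zeta_1)|\le C\exp(-cr^{-\beta/6})\,|f(\zeta_0)| .
\]
It follows that $|A|\ge c|f(\zeta_0)|$ there. Each derivative of $A$ is bounded by $|f(\zeta_0)|$ times a power of $1/r$, and each derivative of $J$ by $|f(\zeta_1)|$ times a power of $1/r$. By \eqref{E}, $\mathbb E$ is smooth and vanishes to infinite order at $0$. In particular $\C$ is strongly convex near $0$. Finally, \eqref{res} gives $|\mathcal L_0u|\le C|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Write $t=x_2$. Let $k_0$ be large; the constants below do not depend on it. Set
\[
n_k=k^3,\qquad\mu_k=\frac4k,\qquad\ell_k=\frac1{k\log^2k},\qquad t_k=-7\sum_{j\ge k}\ell_j,\qquad I_k=[t_k,t_{k+1}].
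\]
For $k\ge k_0$ choose a smooth function $\nu_k$, equal to $-\mu_{k-1}$ for $t\le t_k+\ell_k/2$ and to $\mu_k$ for $t\ge t_k+\ell_k$, with $|\nu_k^{(j)}|\le C_j\mu_k\ell_k^{-j}$. Let $y_k>0$ solve
\[
y_k'=-n_k\sqrt{1+\nu_k}\;y_k,
\]
normalized by $y_{k_0}(t_{k_0})=1$ and by $y_{k+1}=y_k$ at $t_k+4\ell_k$.

\emph{The tensor $\C_0$.} A direct computation gives $(\partial_t^2-n_k^2)^2y_k=n_k^4V_ky_k$, where
\[
V_k=w_k^2-\frac{2\sqrt{1+\nu_k}\,w_k'}{n_k}+\frac{w_k''}{n_k^2},\qquad w_k=\nu_k-\frac{\nu_k'}{2n_k\sqrt{1+\nu_k}} .
\]
Thus $V_k=\mu_{k-1}^2$ for $t\le t_k+\ell_k/2$, and $V_k=\mu_k^2$ for $t\ge t_k+\ell_k$. Since $n_k\ell_k\mu_k\ge1$,
\[
|V_k^{(j)}|\le C_j\mu_k^2\ell_k^{-j}.
\]
Define $V=V_k$ on $I_k$, $V=V_{k_0}$ for $t\le t_{k_0}$, and $V=0$ for $t\ge0$. Then $V$ is smooth for $t<0$, and $V'$ vanishes at every $t_k$. For each $\alpha<1$ we have $\mu_k^2\le C_\alpha\ell_k^{1+\alpha}$. So $|V'|\le C_\alpha\ell_k^\alpha$ and $|V''|\le C_\alpha\ell_k^{\alpha-1}$ on $I_k$, whence $V\in C^{1,\alpha}(\R)$. For symmetric matrices $B$ let
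\[
\C_0B=B-V(x_2)B_{11}\,e_1\otimes e_1 .
\]
The associated plate operator is $\Delta^2-V(x_2)\partial_1^4$. We have $V=V_k$ on $[t_{k-1}+\ell_{k-1},t_{k+1}]$. There the functions
\[
u_k=y_k\cos(n_kx_1),\qquad
v_k=\Bigl(\frac{y_k''}{n_k}\sin(n_kx_1),\ \Bigl(\frac{y_k'''}{n_k^2}-2y_k'\Bigr)\cos(n_kx_1)\Bigr)
\]
satisfy $\C_0\nabla^2u_k=\mathcal Sv_k$. The entries $\partial_1^2u_k$ and $\partial_1\partial_2u_k$ show that $|\nabla^2u_k|\ge cn_k^2y_k$.

\emph{Gluing.} Let $\chi_{k+1}(t)$ rise from $0$ to $1$ on $[t_k+2\ell_k,t_k+3\ell_k]$, and let $\chi_k(t)$ fall from $1$ to $0$ on $[t_k+5\ell_k,t_k+6\ell_k]$, with $j$-th derivatives bounded by $C_j\ell_k^{-j}$. The cutoffs are constant elsewhere; in particular $\chi_{k_0}=1$ for $t\le t_{k_0}$. On $[t_k+\ell_k,t_{k+1}]$,
\[
\Bigl(\log\frac{y_{k+1}}{y_k}\Bigr)'=n_k\sqrt{1+\mu_k}-n_{k+1}\sqrt{1-\mu_k}=k^2+O(k).
\]
So, in each of the two transition intervals in $I_k$, the amplitude which is being cut off is at most
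\[
\varepsilon_k=\exp\bigl(-k/(2\log^2k)\bigr)
\]
times the other one. Note that $\varepsilon_k$ decays faster than any power of $k$.

Let $Y=y_k$ on $[t_{k-1}+4\ell_{k-1},t_k+4\ell_k]$ be the dominant amplitude. It is continuous and decreasing, and $Y\le\exp(-n_{k-1}\ell_{k-1})$ on $I_k$ for $k>k_0$. On $I_k$, each derivative of $u$ and $v$ is bounded by $CY$ times a power of $k$. Hence $u$ and $v$, extended by zero for $t\ge0$, are smooth on $\R^2$. In the transition intervals $|A|\ge cY$, while each derivative of $J$ is bounded by $C\varepsilon_kY$ times a power of $k$. By \eqref{E}, $\mathbb E$ is smooth on $\R^2$, with bounded derivatives of all orders. For large $k_0$, both $\mathbb E$ and $V$ are uniformly small, so $\C=\C_0+\mathbb E$ is strongly convex and has the stated regularity. The differential inequality follows from \eqref{res}.
\end{proof}

\end{document}
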